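\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\newtheorem{example}{Example}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ep}{{\mathrm{E}}}
\renewcommand{\Pr}{{\mathrm{P}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\us}{\underline{\sigma}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Short Proofs for Gaussian Maxima]{Short Proofs of the Comparison and Anti-Concentration Bounds for Gaussian Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernozhukov, Chetverikov and Kato proved a dimension-free anti-concentration inequality for the maximum of a Gaussian random vector, and used it to bound the Kolmogorov distance between two Gaussian maxima. We give short proofs of both theorems, in stronger forms and with explicit constants. For anti-concentration, we split the sample space according to which standardized coordinate is largest and make a one-dimensional estimate on each piece. No density formula, surface measure, smoothing or limiting argument is involved. For the comparison, we add a little independent noise to each vector, after which the classical inequality of Slepian applies.
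\end{abstract}

\maketitle

\section{Introduction}

We give short proofs of the two main results of Chernozhukov, Chetverikov and Kato \cite{CCK15}. One is their anti-concentration inequality (Theorem 3 there), which bounds the probability that the maximum of a Gaussian random vector falls in a short interval. The other is their comparison of distributions (Theorem 2 there), which bounds the Kolmogorov distance between two Gaussian maxima in terms of the largest entrywise difference $\Delta$ of the covariance matrices. Both are recovered in full, with singular covariance matrices and unequal variances allowed. The proofs also give somewhat more: (i) the logarithmic term in the anti-concentration bound for unequal variances disappears, (ii) the exponent $1/3$ in the comparison bound becomes $1/2$, and (iii) the constants do not depend on the largest variance.

The proof of anti-concentration in \cite{CCK15} first establishes a formula for the density of the maximum. It then combines a monotonicity property of that formula with Mills' inequality and Gaussian concentration, and treats the tails separately when the variances differ. A second route is Nazarov's estimate of the Gaussian surface area of a polytope \cite{Nazarov03,KOS08}, written out in \cite{CCK17}; see \cite{DZ20,V26} for refinements under unequal variances. Dimension-free bounds without the logarithmic term are known. They were obtained in \cite{KMB21} for the maximum of the moduli, and in \cite{BFS24}, through a density formula, for the difference of two maxima. More recently, \cite{AL26} derived Nazarov's inequality as a limit of a resampling estimate for sums of bounded vectors, and \cite{CCKK26} gave boundary-layer bounds in terms of the expected maximum of the moduli, for such sums as well as for Gaussian vectors. Our contribution here is therefore the proof rather than the order of the bound.

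That proof uses two facts: the conditional probability that a given standardized coordinate is the largest increases with its value, and $\phi(u)=\int_u^\infty v\phi(v)dv$. The first is a variant of Lemma 6 of \cite{CCK15}, which goes back to Ylvisaker \cite{Y65,Y68}. The idea of charging the contribution of each coordinate to one of a family of disjoint sets is Nazarov's, and it also appears in \cite{DZ20,BFS24}. The simplification comes from applying both ideas to a partition of the whole sample space. An interval of any length can then be handled directly, and ties and perfectly correlated coordinates need no separate treatment.

The comparison bound was proved in \cite{CCK15} by smoothing both the maximum and the indicator function, estimating derivatives along an interpolation, and optimizing two smoothing parameters. The rate $\Delta^{1/2}\log p$ was later reached in \cite{CCKK22} by a Stein kernel argument. Other comparison bounds, under pairwise nondegeneracy or with a different measure of discrepancy, are in \cite{Z22,LM26}. Comment 2 of \cite{CCK15} leaves open whether the identity behind Slepian's inequality \cite{Slepian62} yields such a bound for unrestricted covariances. We show that the inequality itself does. Adding independent Gaussian variables to meet Slepian's hypotheses is a familiar device (see, for example, \cite{Biskup17}), and we remove the added noise by the classical argument for Esseen-type smoothing inequalities (see \cite{BR76}, Section 11). We are not aware of an earlier proof of the comparison bound along these lines. The smooth-function comparison in Theorem 1 of \cite{CCK15} is not needed, and we do not revisit it.

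Section \ref{sec: comparison} states the comparison bounds and Section \ref{sec: anti} the anti-concentration bounds. Their proofs occupy Sections \ref{sec: proof comparison} and \ref{sec: proof anti}, and the latter can be read on its own. The Appendix recalls the textbook proof of Slepian's inequality.

{\bf Notation}. We use $a\vee b$ for the larger of $a$ and $b$, $a_+$ for $a\vee 0$, and $1(\cdot)$ for indicators. The standard normal density and distribution function are $\phi$ and $\Phi$. Unless a range is shown, maxima and sums run over $1\le j\le p$. We use two elementary bounds. If $\xi_1,\dots,\xi_N$ are $N(0,1)$ variables, dependent or not, then
\begin{equation}\label{eq: maximal}
0\le \Ep[\max_{1\le j\le N}\xi_j]\le\sqrt{2\log N}
\end{equation}
(see \cite{Talagrand03}, Proposition 1.1.3). For real numbers $w_1,\dots,w_p$,
\begin{equation}\label{eq: positive part}
\max_j\,(w_j)_+\le \max_j w_j+(-w_1)_+ .
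\end{equation}

\section{Comparison Bounds}
\label{sec: comparison}

Let $X$ and $Y$ be Gaussian random vectors in $\RR^p$ with the same mean and with covariance matrices $(\sigma^X_{jk})$ and $(\sigma^Y_{jk})$. Denote by $F$ and $G$ the distribution functions of $\max_j X_j$ and $\max_j Y_j$, respectively, and put
\[
\Delta:=\max_{1\le j,k\le p}|\sigma^X_{jk}-\sigma^Y_{jk}|,\qquad D:=\sup_{x\in\RR}|F(x)-G(x)|.
\]

\begin{theorem}[Comparison of distributions]\label{thm: comparison}
If $G$ is Lipschitz with constant $L$, then
\[
D\le 24L\sqrt{\Delta\log(2p+2)}.
\]
\end{theorem}
\begin{proof}
See Section \ref{sec: proof comparison}.
\end{proof}

Theorem \ref{thm: anti} below supplies a value of $L$. This leads to the following corollary, in which (\ref{eq: cck a}) and (\ref{eq: cck b}) are the two assertions of Theorem 2 of \cite{CCK15}.

\begin{corollary}\label{cor: comparison}
Let $X$ and $Y$ be centered, with $p\ge2$ and $\us^2:=\min_j\sigma^Y_{jj}>0$. Put $a_p:=\Ep[\max_j Y_j/(\sigma^Y_{jj})^{1/2}]$. Then
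\begin{equation}\label{eq: sharp}
D\le 42\,\us^{-1}(a_p+1)\sqrt{\Delta\log p}.
\end{equation}
In particular, for $\Delta>0$ and a constant $C$ depending only on $\us$,
\begin{align}
D&\le C\Delta^{1/3}\{1\vee a_p^2\vee\log(1/\Delta)\}^{1/3}\log^{1/3}p, \label{eq: cck a}\\
D&\le C\Delta^{1/3}\{1\vee\log(p/\Delta)\}^{2/3}. \label{eq: cck b}
\end{align}
The bound (\ref{eq: cck a}) also holds with $a_p$ replaced by $\tilde a_p:=\Ep[\max_j Y_j/\sigma^Y_{jj}]$, which is the normalization printed in \cite{CCK15}.
\end{corollary}
\begin{proof}
See Section \ref{sec: proof comparison}.
\end{proof}

\begin{remark}[Orthants and rectangles]
Theorems \ref{thm: comparison} and \ref{thm: anti} do not require centering, so they apply to $X-y$ and $Y-y$ for any $y\in\RR^p$. Hence the right side of (\ref{eq: sharp}) also bounds $|\Pr(X\le y)-\Pr(Y\le y)|$, where the inequalities are coordinatewise. Passing to $(X,-X)$ and $(Y,-Y)$ covers rectangles. By (\ref{eq: maximal}), this includes the rate $\Delta^{1/2}\log p$ of \cite{CCKK22}, Proposition 2.1.
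\end{remark}

\begin{example}[Sharpness of Theorem \ref{thm: comparison}]
Take independent $N(0,1)$ variables $\zeta_0,\dots,\zeta_p$, and set $Y_j=\zeta_0$ and $X_j=\zeta_0+\sqrt\Delta\,\zeta_j$. Then $G=\Phi$ and $L=\phi(0)$. By dominated convergence, as $\Delta\downarrow0$,
\[
\frac{G(0)-F(0)}{\sqrt\Delta}=\frac{\Ep[\Phi(\sqrt\Delta\max_j\zeta_j)]-1/2}{\sqrt\Delta}\to L\,\Ep[\max_j\zeta_j].
\]
For $p\ge2$ the last expectation is of order $\sqrt{\log p}$. Thus neither the power of $\Delta$ nor the logarithmic factor in Theorem \ref{thm: comparison} can be improved.
\end{example}

\section{Anti-concentration Bounds}
\label{sec: anti}

The next theorem makes no assumption on the means or on the correlations.

\begin{theorem}[Anti-concentration]\label{thm: anti}
Let $X$ be a Gaussian random vector in $\RR^p$ whose coordinates have means $\mu_j$ and variances $\sigma_j^2>0$, and put $\xi_j:=(X_j-\mu_j)/\sigma_j$. Then for all $x\in\RR$ and $\epsilon>0$,
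\[
\Pr(x\le\max_j X_j\le x+\epsilon)\le\epsilon\,\Ep\Big[\max_j\frac{(\xi_j)_+}{\sigma_j}\Big].
\]
\end{theorem}
\begin{proof}
See Section \ref{sec: proof anti}.
\end{proof}

Write $\LL(Z,\epsilon):=\sup_{x\in\RR}\Pr(|Z-x|\le\epsilon)$ for the L\'evy concentration function of a random variable $Z$. Put $\us:=\min_j\sigma_j$ and $a_p:=\Ep[\max_j\xi_j]$. By (\ref{eq: positive part}) and $\Ep[(-\xi_1)_+]=1/\sqrt{2\pi}$,
\begin{equation}\label{eq: L}
\Ep\Big[\max_j\frac{(\xi_j)_+}{\sigma_j}\Big]\le\frac{a_p+1/\sqrt{2\pi}}{\us}.
\end{equation}
Applying the theorem to intervals of length $2\epsilon$ gives the following.

\begin{corollary}\label{cor: anti}
In the setting of Theorem \ref{thm: anti}, for all $\epsilon>0$,
\[
\LL(\max_j X_j,\epsilon)\le 2\epsilon\,(a_p+1/\sqrt{2\pi})/\us .
\]
\end{corollary}

This contains both parts of Theorem 3 of \cite{CCK15}. For centered vectors, part (i) there is the bound $4\epsilon(a_p+1)/\sigma$ when all $\sigma_j$ equal $\sigma$. Part (ii) is the bound $C\epsilon\{a_p+\sqrt{1\vee\log(\us/\epsilon)}\}$ for unequal variances, which we obtain with $C=2/\us$.

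\begin{remark}[Nazarov's inequality]
Let $X$ be centered and $y\in\RR^p$. Theorem \ref{thm: anti} for $X-y$ at $x=0$, together with (\ref{eq: L}) and (\ref{eq: maximal}), gives
\[
\Pr(X\le y+\epsilon)-\Pr(X\le y)\le\epsilon\,(\sqrt{2\log p}+1/\sqrt{2\pi})/\us .
\]
This is Theorem 1 of \cite{CCK17}, with $1/\sqrt{2\pi}$ in place of $2$.
\end{remark}

\begin{example}[Sharpness of Theorem \ref{thm: anti}]
For $p=1$ and $x=\mu_1$, the two sides of Theorem \ref{thm: anti} are both asymptotic to $\epsilon/(\sigma_1\sqrt{2\pi})$ as $\epsilon\downarrow0$. Hence the constant $1$ is the best possible. For independent standard coordinates, the bound has the correct order as $p\to\infty$, by Example 2 of \cite{CCK15}.
\end{example}

\section{Proofs for Section \ref{sec: comparison}}
\label{sec: proof comparison}

\subsection{Proof of Theorem \ref{thm: comparison}}

We need the following classical result.

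\begin{lemma}[Slepian's inequality \cite{Slepian62}]\label{lem: slepian}
Let $V$ and $W$ be Gaussian random vectors in $\RR^p$ with the same mean. If $\Var(V_j)=\Var(W_j)$ and $\Cov(V_j,V_k)\le\Cov(W_j,W_k)$ for all $j,k$, then $\Pr(\max_jV_j\le y)\le\Pr(\max_jW_j\le y)$ for all $y\in\RR$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: comparison}]
If $\Delta=0$ then $F=G$, so assume $\Delta>0$. Take independent $N(0,1)$ variables $\zeta_0,\dots,\zeta_p$, independent of $X$ and $Y$. Put $R:=\sqrt{2\Delta}\max_{0\le j\le p}|\zeta_j|$ and $r:=\Ep[R]$. By (\ref{eq: maximal}), $r\le2\sqrt{\Delta\log(2p+2)}$, so it suffices to prove $D\le 12Lr$.

{\bf Step 1} (adding noise). Define
\[
V_j:=X_j+(\Delta+\sigma^Y_{jj}-\sigma^X_{jj})^{1/2}\zeta_j,\qquad W_j:=Y_j+\Delta^{1/2}\zeta_0 .
\]
Both $V_j$ and $W_j$ have variance $\sigma^Y_{jj}+\Delta$, and for $j\ne k$,
\[
\Cov(V_j,V_k)=\sigma^X_{jk}\le\sigma^Y_{jk}+\Delta=\Cov(W_j,W_k).
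\]
Since $V_j\le X_j+R$ and $W_j\ge Y_j-R$, Lemma \ref{lem: slepian} yields $\Pr(\max_jX_j+R\le y)\le\Pr(\max_jY_j-R\le y)$. The same holds with $X$ and $Y$ interchanged. That is, for all $y\in\RR$,
\begin{equation}\label{eq: sandwich}
\Ep[F(y-R)]\le\Ep[G(y+R)],\qquad \Ep[G(y-R)]\le\Ep[F(y+R)].
\end{equation}

{\bf Step 2} (removing noise). Let $U:=(R-4r)_+$, so that $R-4r\le U\le R$. Monotonicity of $F$, (\ref{eq: sandwich}) and the Lipschitz property of $G$ give, for every $x\in\RR$,
\begin{align*}
\Ep[F(x-U)]&\le\Ep[F(x+4r-R)]\le\Ep[G(x+4r+R)]\le\Ep[G(x-U)]+6Lr,\\
\Ep[F(x+U)]&\ge\Ep[F(x-4r+R)]\ge\Ep[G(x-4r-R)]\ge\Ep[G(x+U)]-6Lr,
\end{align*}
where we used $\Ep[4r+R+U]\le6r$. By Markov's inequality, $\Pr(U\neq0)\le1/4$. Since $|F-G|\le D$, each of the expectations $\Ep[(F-G)(x\pm U)]$ therefore lies within $2D/4$ of $(F-G)(x)$. Hence $|F(x)-G(x)|\le6Lr+D/2$. Taking the supremum over $x$ gives $D\le12Lr$.
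\end{proof}

\subsection{Proof of Corollary \ref{cor: comparison}}
By Theorem \ref{thm: anti}, $G$ is Lipschitz with constant $L=\Ep[\max_j(Y_j)_+/\sigma^Y_{jj}]$, and $L\le(a_p+1)/\us$ by (\ref{eq: L}). As $2p+2\le p^3$ and $24\sqrt3<42$, Theorem \ref{thm: comparison} gives (\ref{eq: sharp}). Since $D\le1$,
\[
D\le D^{2/3}\le C\{\Delta(1\vee a_p^2)\log p\}^{1/3},
\]
which implies (\ref{eq: cck a}). By (\ref{eq: positive part}) we also have $L\le\tilde a_p+1/\us$, so the same argument applies with $\tilde a_p$. Finally, $1\vee a_p^2\le2\log p$ by (\ref{eq: maximal}), so the last display gives $D\le C\Delta^{1/3}\log^{2/3}p$ after enlarging $C$. This implies (\ref{eq: cck b}) for $\Delta\le1$. For $\Delta>1$, (\ref{eq: cck b}) holds with any $C\ge1$. \qed

\section{Proof of Theorem \ref{thm: anti}}
\label{sec: proof anti}

Put $t_j:=(x-\mu_j)/\sigma_j$, and let $J$ be the smallest index that maximizes $\xi_j-t_j=(X_j-x)/\sigma_j$. If some coordinate of $X$ is at least $x$, then so is $X_J$. Therefore
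\begin{equation}\label{eq: split}
\Pr(x\le\max_jX_j\le x+\epsilon)\le\sum_j\Pr(J=j,\ t_j\le\xi_j\le t_j+\epsilon/\sigma_j).
\end{equation}

Fix $j$ and write $\xi_k=\rho_k\xi_j+\eta_k$, where $\rho_k:=\Ep[\xi_j\xi_k]\le1$ and the vector $(\eta_k)$ is independent of $\xi_j$. The event $J=j$ says that
\[
(1-\rho_k)\xi_j\ge\eta_k+t_j-t_k\quad\text{for all }k\ne j,
\]
with strict inequality for $k<j$. With $(\eta_k)$ held fixed, increasing $\xi_j$ preserves these conditions. Hence $g(u):=\Pr(J=j\mid\xi_j=u)$, defined by substituting $u$ for $\xi_j$ in them, is non-decreasing. For every $u\in\RR$, it follows that
\[
g(u)\phi(u)=g(u)\int_u^\infty v\phi(v)dv\le\int_{\RR}v_+\,g(v)\phi(v)dv=\Ep[(\xi_j)_+1(J=j)].
\]
The $j$-th term in (\ref{eq: split}) is the integral of $g\phi$ over an interval of length $\epsilon/\sigma_j$. So the sum in (\ref{eq: split}) is at most
\[
\sum_j\frac{\epsilon}{\sigma_j}\Ep[(\xi_j)_+1(J=j)]=\epsilon\,\Ep\Big[\frac{(\xi_J)_+}{\sigma_J}\Big]\le\epsilon\,\Ep\Big[\max_j\frac{(\xi_j)_+}{\sigma_j}\Big],
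\]
as claimed. \qed

\appendix

\section{Proof of Lemma \ref{lem: slepian}}

This is the standard interpolation argument. Let $\mu$ be the common mean, take $V$ and $W$ independent, and set $Z(t):=\mu+\sqrt t\,(W-\mu)+\sqrt{1-t}\,(V-\mu)$. Given $\delta>0$, choose a smooth non-increasing function $\psi$ equal to $1$ on $(-\infty,y]$ and to $0$ on $[y+\delta,\infty)$, and put $f(z):=\prod_j\psi(z_j)$. For $0<t<1$, Gaussian integration by parts gives
\[
\frac{d}{dt}\Ep[f(Z(t))]=\frac12\sum_{j,k=1}^p\{\Cov(W_j,W_k)-\Cov(V_j,V_k)\}\,\Ep[\partial_j\partial_kf(Z(t))].
\]
The terms with $j=k$ vanish. The others are non-negative, because $\partial_j\partial_kf(z)=\psi'(z_j)\psi'(z_k)\prod_{l\ne j,k}\psi(z_l)\ge0$. Thus $\Ep[f(V)]\le\Ep[f(W)]$, and letting $\delta\downarrow0$ proves the lemma. \qed

\end{document}
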